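\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\DS}{\mathcal{DS}}
\newcommand{\vt}{\vartheta}

\begin{document}
\title{Sharp rates for sparse group Lasso and Slope\\ without sparse group normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle\sloppy

\begin{abstract}
Li, Zhang and Yin proved that sparse group Lasso and Slope are minimax optimal for double sparse regression under a restricted eigenvalue (RE) condition and a sparse group normalization. The normalization excludes strong correlation inside the groups. We remove it. If the columns are normalized and $\vt^2$ is the largest $s_0$-sparse eigenvalue within a group, the retuned estimators have squared error of order
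$\frac{\sigma^2}{n}\{ss_0\log(ed/s_0)+\vt^2s\log(em/s)\}$.
We then give two polynomial-time estimators that attain the minimax rate, in which $\vt$ does not appear. The first allows arbitrarily large $\vt$ provided that different groups are not too collinear. The second needs no normalization of any kind, but uses the RE condition on a wider cone. Without some such assumption, the factor $\vt^2$ is unavoidable for every symmetric convex penalty. Under a hardness hypothesis for sparse PCA, it is unavoidable for every polynomial-time estimator.
\end{abstract}

\noindent\textit{Key words}: double sparsity, correlated groups, restricted eigenvalue condition, minimax rate, computational lower bound.

\section{Introduction}

In double sparse regression the covariates form $m$ groups of size $d$. At most $s$ groups and at most $ss_0$ coefficients are active. The sparse group Lasso \cite{simon13} is the standard convex method for this model, and sorted versions are built from Slope \cite{bogdan,brzyski,feser}. The benchmark for the squared estimation error is $\sigma^2\Delta/n$, where
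\[
\Delta=\Delta_1+\Delta_2,\qquad \Delta_1=ss_0\log\frac{ed}{s_0},\qquad \Delta_2=s\log\frac{em}{s}.
\]
Cai, Zhang and Zhou \cite{cai} established this lower bound and matched it up to a logarithm. Li, Zhang and Yin \cite[Theorems 3 and 4]{lzy} obtained the bound $\sigma^2\Delta/(n\theta^4)$ for sparse group Lasso and Slope, where $\theta$ is an RE constant. Zhang, Li, Liu and Yin \cite{zlly} gave an adaptive thresholding algorithm under a restricted isometry condition.

The last two results both bound the design from above. The \emph{sparse group normalization} of \cite{lzy} asks that
\[
\vt(X)=\max_{j\le m}\ \max_{S\subseteq G_j,\,|S|=s_0}\frac{\|X_S\|_{op}}{\sqrt n}
\]
be at most a constant. Yet covariates are often grouped because they are correlated. If the columns are standardized and have correlation $\rho\ge 0$ inside a group, then $\vt(X)^2=1+\rho(s_0-1)$. Applying the results of \cite{lzy} to $X/\vt$, with $\vt=\vt(X)$, gives the upper bound $\vt^2\sigma^2\Delta/(n\theta^4)$, while their lower bound is $\sigma^2\Delta/(n\vt^2)$. The gap can be of order $s_0^2$. We ask whether the normalization is needed, and what is lost without it.

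\subsection{Our contributions}
Write $\Delta_\vt=\Delta_1+\vt^2\Delta_2$. All rates in this list are in units of $\sigma^2/n$.
\begin{itemize}
\item With normalized columns, retuned sparse group Lasso and Slope achieve $\Delta_\vt/\theta^4$ in place of $\vt^2\Delta/\theta^4$ (Theorem \ref{thm:sgl}). The lower bound $\Delta$ holds whatever the value of $\vt$ (Proposition \ref{prop:minimax}).
\item A \emph{standardized} sparse group Slope achieves the minimax rate $\Delta$ under an RE condition that does not restrict $\vt$ (Theorem \ref{thm:std}). For one tuning, this condition follows from the assumptions of \cite{lzy}. For another, the estimator uses neither $s$ nor $s_0$. For sub-Gaussian designs with well-conditioned dependence between groups, $n\asymp\Delta$ observations suffice (Theorem \ref{thm:random}).
\item If the RE condition holds on a wider cone, a polynomial-time estimator achieves $\Delta/\theta^2$ with no normalization at all (Theorem \ref{thm:wide}). The dependence on $\theta$ is then optimal as well.
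\item The strongest conceivable extension of \cite{lzy} would keep their RE condition, normalize only the columns, and still give the rate $\Delta$. This is false for sparse group Lasso and Slope under every tuning: $\Delta_\vt/\theta^4$ is their exact worst-case rate (Theorem \ref{thm:convex}). Under a sparse PCA hypothesis, the term $\vt^2\Delta_2/\theta^4$ is necessary for all polynomial-time estimators (Theorem \ref{thm:hard}). Only this last theorem is conditional.
\end{itemize}

Several ingredients come from earlier work. Sorted weights and the passage from a median to a uniform bound are taken from Bellec, Lecu\'e and Tsybakov \cite{blt}. For the group Lasso, Lounici et al.\ \cite{lounici} already separate the trace of a block from its operator norm, which anticipates $\Delta_\vt$ when $s_0=d$. Penalizing the fitted values of each group appears in \cite{simon12}, and with sorted weights in \cite{brzyski}. Theorem \ref{thm:wide} follows the contrast matrix approach of \cite{jn,jknp}. Theorem \ref{thm:convex} plays off Bellec's noise barrier against his large signal bias \cite{bellec}; see \cite{pathak} for a related bound for the Lasso. Zhang, Wainwright and Jordan \cite{zwj} proved a computational lower bound, in terms of the RE constant, for prediction by sparse estimators. The connection between regression and negatively spiked sparse PCA is due to \cite{kelner,buhai}.

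\section{Statement of the problem}

\subsection{Model description}
We observe $y=X\beta^*+\xi$, with $X\in\R^{n\times p}$, $p=md$, $\xi\sim N(0,\sigma^2I_n)$ and $\sigma$ known. The groups $G_1,\dots,G_m$ partition $[p]$, and $u_j$, $X_j$ denote the blocks of $u$, $X$ on $G_j$. Throughout, $s\in[m]$, $s_0\in[d]$, and $\beta^*$ lies in the set $\DS(s,s_0)$ of vectors with at most $s$ nonzero blocks and at most $ss_0$ nonzero entries. Put $\|z\|_n=\|z\|_2/\sqrt n$. Given a norm $R$ and $A>0$, we consider
\begin{equation}\label{eq:est}
\hat\beta\in\arg\min_{\beta\in\R^p}\ \|y-X\beta\|_n^2+\frac{2A\sigma}{\sqrt n}R(\beta).
\end{equation}

\subsection{Notation and preliminaries}
The letters $C,c$ denote positive constants, absolute unless stated otherwise. For a vector $z$, let $z_1^*\ge z_2^*\ge\cdots$ be its sorted absolute values. For non-increasing positive weights $w$, the sorted norm is $|z|_w=\sum_iw_iz_i^*$. Set
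\[
B(u)=\|u\|_1+\sqrt{s_0}\sum_j\|u_j\|_2 .
\]
For $1\le\vt\le\sqrt{s_0}$, define
\[
\lambda_j^2=\log\frac{2ed}{s_0}+\frac{2\vt^2}{s_0}\log\frac{4em}{j},\qquad
\tilde\lambda_i=\lambda_{\lceil i/s_0\rceil\wedge m},\qquad
\Lambda^2=s_0\sum_{j\le s}\lambda_j^2,
\]
\[
\|u\|_*=|u|_{\tilde\lambda}+\sqrt{s_0}\,\big|(\|u_j\|_2)_{j\le m}\big|_\lambda .
\]
For $\vt=1$ these are the weights of \cite{lzy}, and we then write $\|\cdot\|_\circ$ and $\Lambda_\circ$. The bound $\sum_{i\le k}\log(x/i)\le k\log(ex/k)$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Lambda}
\Delta_\vt\le ss_0\lambda_s^2\le\Lambda^2\le2ss_0\lambda_s^2\le10\Delta_\vt,
\qquad \|u\|_*\le\lambda_sB(u)+2\Lambda\|u\|_2 .
\end{equation}
Polynomial time refers to the real-number model, with convex programs solved to the required accuracy. All proofs are in the appendix.

\section{Bound on the stochastic errors}

\begin{condition}[Column normalization]\label{c:col}
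Every column $x$ of $X$ satisfies $\|x\|_n\le1$.
\end{condition}

This implies $\vt(X)\le\sqrt{s_0}$. Under Condition \ref{c:col}, $\vt$ denotes any number with $1\vee\vt(X)\le\vt\le\sqrt{s_0}$. Let
\[
\omega_i=\sqrt{\log(4d/i)},\qquad \nu_j=\sqrt{\log(4m/j)},\qquad f_j(u)=\|X_ju_j\|_n,
\]
and define $F(u)=\sum_{j\le m}\nu_jf_j^*(u)$ and $F_s(u)=\sum_{j\le s}\nu_jf^*_j(u)$. Our envelope for the noise is the norm
\[
N(u)=\sum_{j\le m}|u_j|_\omega+F(u).
\]

\begin{theorem}\label{thm:noise}
Under Condition \ref{c:col} there is a random variable $Z\ge0$, with $\PP(Z>t)\le e^{-t^2/2}$ for all $t>0$, such that
\[
\frac1n\xi^TXu\le\frac{\sigma}{\sqrt n}\big(2N(u)+Z\|Xu\|_n\big)\qquad\text{for all }u\in\R^p .
\]
\end{theorem}

The proof applies Gaussian concentration twice, first inside each group and then across groups. As a result, the cost $\nu_j$ of selecting a group multiplies the fitted values of that group, and no operator norm is needed. The quantity $\vt$ enters only when $N$ is compared with a penalty that ignores the design.

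\begin{lemma}\label{lem:compare}
Under Condition \ref{c:col}, $N(u)\le3\|u\|_*$ for all $u$.
\end{lemma}

\section{Main results for sparse group Lasso and Slope}

We use the two RE conditions of \cite{lzy}, the second written with the weights above. In both, $0<\theta\le1$ and $c_0>0$.

\begin{condition}[Strong sparse group RE]\label{c:ss}
$\|Xu\|_n\ge\theta\|u\|_2$ whenever $B(u)\le(2+c_0)\sqrt{ss_0}\|u\|_2$.
\end{condition}

\begin{condition}[Weighted sparse group RE]\label{c:ws}
$\|Xu\|_n\ge\theta\|u\|_2$ whenever $\|u\|_*\le(2+c_0)\Lambda\|u\|_2$.
\end{condition}

\begin{theorem}\label{thm:sgl}
Let $c_0>2$ and assume Condition \ref{c:col}. Take either $R=\lambda_sB$ (sparse group Lasso) under Condition \ref{c:ss}, or $R=\|\cdot\|_*$ (sparse group Slope) under Condition \ref{c:ws}. There is $A_0=A_0(c_0)$ such that, for $A\ge A_0$ and $\delta\in(0,1)$, the estimator \eqref{eq:est} satisfies
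\[
\|\hat\beta-\beta^*\|_2\le C\sigma\sqrt{\frac{\Delta_\vt}{n}}\Big(\frac1{\theta^2}+\frac{\log(1/\delta)}{\Delta_\vt}\Big),\qquad
\|X(\hat\beta-\beta^*)\|_n\le\frac{C\sigma}{\sqrt n}\Big(\frac{\sqrt{\Delta_\vt}}{\theta}+\sqrt{\log\frac1\delta}\Big)
\]
with probability at least $1-\delta$. The constant $C$ depends only on $A$.
\end{theorem}

\begin{remark}
For $\vt=1$ this recovers Theorems 3 and 4 of \cite{lzy} up to constants. In general it removes the factor $\vt^2$ from $\Delta_1$. For fixed $\theta$, both estimators therefore remain minimax optimal as long as $\vt^2\le C\Delta/\Delta_2$. For example, if $d=s_0\asymp\log^2m$, $\vt^2\asymp\log m$ and $s\le\sqrt m$, the bound improves from $s\log^3m$ to the optimal $s\log^2m$.
\end{remark}

\section{Main results for standardized sparse group Slope}

To remove $\vt$ from the other term, we penalize by the envelope itself. Fix $\gamma\ge0$ and put
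\[
R_\gamma(u)=N(u)+\gamma\|u\|_\circ,\qquad M_\gamma(u)=2(1+\gamma)\Lambda_\circ\|u\|_2+F_s(u).
\]

\begin{condition}[Standardized RE]\label{c:std}
There are $\theta,\kappa\in(0,1]$ such that every $u$ with $R_\gamma(u)\le3M_\gamma(u)$ satisfies
\[
\|Xu\|_n\ge\theta\|u\|_2\qquad\text{and}\qquad\sqrt\Delta\,\|Xu\|_n\ge\kappa F_s(u).
\]
\end{condition}

The constant $\kappa$ measures cancellation between the fitted values of different groups.

\begin{theorem}\label{thm:std}
Assume Conditions \ref{c:col} and \ref{c:std}, and take $R=R_\gamma$ and $A\ge29$ in \eqref{eq:est}. With probability at least $1-e^{-\Delta/2}$,
\[
\max\big\{\|X(\hat\beta-\beta^*)\|_n^2,\ \theta^2\|\hat\beta-\beta^*\|_2^2\big\}\le C\frac{\sigma^2\Delta}{n}\Big(\frac1{\theta^2}+\frac1{\kappa^2}\Big),
\]
where $C$ depends only on $A$ and $\gamma$.
\end{theorem}

For a $p\times p$ matrix $\Sigma$, let $\mathrm{bd}(\Sigma)$ be its block diagonal part with respect to the groups.

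\begin{proposition}\label{prop:std}
(i) If $\vt(X)\le1$ and Condition \ref{c:ws} holds with $\vt=1$ and $c_0=11$, then Condition \ref{c:std} holds for $\gamma=12$ with constants $(\theta,\theta/124)$.

(ii) If $\Sigma=X^TX/n$ satisfies $\Sigma\succeq\theta^2I$ and $\Sigma\succeq\kappa^2\mathrm{bd}(\Sigma)$, then Condition \ref{c:std} holds for every $\gamma$ with constants $(\theta,\kappa/2)$.
\end{proposition}

By (i), Theorem \ref{thm:std} gives the bound of \cite{lzy} under their assumptions with $c_0=11$. By (ii), it also gives the minimax rate for orthogonal groups with within-group correlation $1/2$, where $\vt^2\asymp s_0$. For $\gamma=0$ the estimator depends on none of $s$, $s_0$, $\vt$. It then also provides, under Condition \ref{c:std}, the adaptation to $s_0$ that \cite{lzy} left open.

\section{Main results without any normalization}\label{sec:wide}

In this section Condition \ref{c:col} is not assumed. Let
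\[
q=\Big\lceil\frac{s_0\log(ed/s_0)}{\log(ep)}\Big\rceil\le s_0,\qquad l=\lceil s_0/q\rceil,\qquad k=sq .
\]
Split each group into $q$ nonempty cells of size at most $\lceil d/q\rceil$, and define
\[
b(u)=\frac{\|u\|_1}{\sqrt l}+\sum_{\text{cells }S}\|u_S\|_2 .
\]
Let $\mathcal V$ be the set of vectors in the Euclidean unit ball that have entries in $\mathbb Z/(2\sqrt l)$ and are supported on at most $l$ coordinates of a single cell. For each $v\in\mathcal V$, find $w_v\in\R^n$ such that
\begin{equation}\label{eq:contrast}
\|w_v\|_n\le1/\theta,\qquad b^*\big(v-X^Tw_v/n\big)\le1/(80k),
\end{equation}
where $b^*$ is the dual norm of $b$. Writing $\|\cdot\|_{(k)}$ for the Euclidean norm of the $k$ largest entries in absolute value, let $\hat\beta$ solve
\begin{equation}\label{eq:wide}
\min\ b(\beta)\quad\text{subject to}\quad
\Big\|\Big(\frac{w_v^T(y-X\beta)}{n}\Big)_{v\in\mathcal V}\Big\|_{(k)}\le t:=\frac{2\sigma}{\theta}\sqrt{\frac kn\log\frac{2|\mathcal V|}{k\delta}} .
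\end{equation}

\begin{theorem}\label{thm:wide}
Assume only Condition \ref{c:ss}, with $c_0\ge80q\sqrt s$. Then \eqref{eq:contrast} is feasible and $|\mathcal V|\le(ep)^C$, so that \eqref{eq:contrast} and \eqref{eq:wide} are convex programs of polynomial size. With probability at least $1-\delta$,
\[
\|\hat\beta-\beta^*\|_2^2\le\frac{C\sigma^2}{n\theta^2}\Big(\Delta+sq\log\frac1\delta\Big)\le\frac{C\sigma^2\Delta}{n\theta^2}\log\frac e\delta .
\]
\end{theorem}

\section{Lower bounds}

Let $\mathcal X(\theta,\vt,c_0)$ be the class of designs that satisfy Conditions \ref{c:col} and \ref{c:ss} and have $\vt(X)\le\vt$.

\subsection{Minimax lower bound}

\begin{proposition}\label{prop:minimax}
(i) If all columns of $X$ have $\|\cdot\|_n$-norm at most $L$, then for every estimator there is $\beta^*\in\DS(s,s_0)$ such that $\|\hat\beta-\beta^*\|_2^2\ge c\sigma^2\Delta/(nL^2)$ with probability at least $c$.

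(ii) Under Condition \ref{c:ss} with $c_0\ge1$, least squares over $\DS(s,s_0)$ has squared error at most $C\sigma^2\Delta/(n\theta^2)$ with probability at least $1-e^{-\Delta}$.
\end{proposition}

Suppose $\theta\le1/4$, $c_0\ge1$ and $n\ge Cc_0^2\Delta$. By Theorem \ref{thm:random}(ii) below, $\mathcal X(1/4,1,c_0)$ is nonempty. Multiplying one of its members by $4\theta$ gives a design in $\mathcal X(\theta,\vt,c_0)$ with $L=4\theta$. The worst-case minimax rate over this class is therefore $\sigma^2\Delta/(n\theta^2)$, whatever the value of $\vt$.

\subsection{Lower bound for convex penalties}

Let $\mathcal H_1$ be the set of convex functions $h:\R^p\to\R$ that are invariant under permutations of the groups and sign changes of whole groups. Let $\mathcal H_2\subset\mathcal H_1$ consist of those also invariant under signed permutations inside each group. Sparse group Lasso and Slope, with any weights, have penalties in $\mathcal H_2$. The norm $R_\gamma$ lies in $\mathcal H_1$ when the matrices $X_j^TX_j$ coincide.

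\begin{theorem}\label{thm:convex}
Let $n\ge p$, $s\ge2$, $\theta^2\le1/2$, $1\le\vt\le\sqrt{s_0}$ and $m/s\ge64(\vt/\theta)^8$. Consider the following cases.
\begin{itemize}
\item[(a)] $\mathcal H=\mathcal H_1$ and $D=\vt^2\Delta_2$.
\item[(b)] $\mathcal H=\mathcal H_2$ and $D=\Delta_1$.
\item[(c)] $\mathcal H=\mathcal H_2$, $D=\vt^2\Delta_2$ and $\theta^2=1/2$.
\end{itemize}
In each case there are $\beta^*\in\DS(s,s_0)$ and a design satisfying Condition \ref{c:col}, $\vt(X)\le\vt$ and $X^TX/n\succeq\theta^2I$ with the following property. With probability at least $1-2e^{-cD}$, simultaneously for all $h\in\mathcal H$, every minimizer of $\|y-X\beta\|_n^2+h(\beta)$ satisfies
\[
\|\hat\beta-\beta^*\|_2^2\ge c\,\frac{\sigma^2D}{n\theta^4}.
\]
In (a) the matrices $X_j^TX_j$ coincide. In (c) the groups are mutually orthogonal.
\end{theorem}

Since the bound is simultaneous in $h$, it covers data-driven and oracle tuning. Parts (a) and (b) show that Theorem \ref{thm:sgl} is sharp in all its parameters in this range. Part (a) shows that $\kappa$ cannot be dropped from Theorem \ref{thm:std}. Part (c) gives a design on which the standardized estimator is minimax optimal, while no sparse group Lasso or Slope is once $\vt^2\Delta_2\gg\Delta$.

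\subsection{Lower bound for polynomial-time estimators}

In the \emph{negative spike problem} one observes $n$ independent vectors in $\R^{s^3}$. Under the null they are $N(0,I)$. Under the alternative they are $N(0,I-(1-\eta)vv^T)$, where $v=\mathbf 1_J/\sqrt s$ for a uniformly random set $J$ of size $s$.

\begin{hypothesis}\label{hyp}
Fix $\epsilon\in(0,1)$, and let $s\to\infty$ with $n\le s^{2-\epsilon}$ and $1/s\le\eta\le1/2$. Then no randomized polynomial-time test for this problem has size tending to $0$ and power eventually at least $1/2$.
\end{hypothesis}

The assumptions in \cite{kelner,buhai} concern spikes with random signs. Our spike is nonnegative, and we do not know how to deduce Hypothesis \ref{hyp} from their versions. It is supported by the same kind of low-degree evidence.

\begin{proposition}\label{prop:lowdeg}
In the setting of Hypothesis \ref{hyp}, the projection of the likelihood ratio onto polynomials of degree at most $s^\epsilon$ has squared $L^2$ norm at most $e^{2/s}$ under the null.
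\end{proposition}

\begin{theorem}\label{thm:hard}
Assume Hypothesis \ref{hyp}. Let $s\to\infty$, with $m\ge s^7$, with $m,d,n$ polynomially bounded in $s$, and with $\theta\le1/12$ and $1\le\vt\le\sqrt{s_0}$. Suppose that, for a fixed $\epsilon\in(0,1)$ and a large absolute constant $C$,
\[
n_0:=\big\lceil C(2+c_0)^2\Delta_\vt/\theta^2\big\rceil\le\min(n,s^{2-\epsilon}).
\]
Then no polynomial-time estimator, even one given all these parameters and $\sigma$, satisfies
\[
\PP\Big(\|\hat\beta-\beta^*\|_2^2\le2^{-16}\,\frac{\sigma^2\vt^2\Delta_2}{n\theta^4}\Big)\ge\frac23
\]
for all large $s$, all $\sigma>0$, all $X\in\mathcal X(\theta,\vt,c_0)$ and all $\beta^*\in\DS(s,s_0)$.
\end{theorem}

\begin{remark}
Fix $\theta$ and $c_0>2$. In this range, and under Hypothesis \ref{hyp}, Theorems \ref{thm:sgl} and \ref{thm:hard} and Proposition \ref{prop:minimax} identify $\sigma^2\Delta_\vt/n$ as the optimal polynomial-time rate.

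The exponent in the cone width of Theorem \ref{thm:wide} is also sharp. Take $m=s^7$ and $d=s_0=\vt^2=\lceil\log m\rceil$, so that $q=1$. The minimax rate $\sigma^2s\log m/n$ is attained in polynomial time when $c_0\ge80\sqrt s$. When $2<c_0\le s^{1/2-\epsilon}$, the best polynomial-time rate is $\sigma^2s\log^2m/n$.
\end{remark}

\section{Random design}

Let the rows of $X$ be independent copies of $\Sigma^{1/2}\zeta$, where $\zeta$ is isotropic with sub-Gaussian norm at most $\alpha$.

\begin{theorem}\label{thm:random}
Suppose $\max_i\Sigma_{ii}\le1/4$ and $\Sigma\succeq4\theta^2I$. Each of the following holds with probability at least $1-e^{-cn}$, where $C,c$ depend only on $\alpha$, and in (i) also on $\gamma$.

(i) If $\Sigma\succeq\kappa^2\mathrm{bd}(\Sigma)$ and $n\ge C\Delta(\theta^{-2}+\kappa^{-2})$, then Condition \ref{c:col} holds, and Condition \ref{c:std} holds with constants $(\theta,c\kappa)$.

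(ii) Let $1\le\vt\le\sqrt{s_0}$, and suppose $\|\Sigma_{SS}\|_{op}\le\vt^2/4$ for all $S\subseteq G_j$ with $|S|=s_0$ and all $j$. If $n\ge C(2+c_0)^2\Delta_\vt/\theta^2$, then Conditions \ref{c:col}, \ref{c:ss} and \ref{c:ws} hold and $\vt(X)\le\vt$.
\end{theorem}

Part (i) makes no assumption on the largest eigenvalue within a group. For fixed $\theta$ and $\kappa$, the standardized estimator is thus minimax optimal as soon as $n\ge C\Delta$.

\section{Discussion}

Sparse group normalization has no effect on the minimax rate. For sparse group Lasso and Slope it matters only in the term that pays for selecting groups. That cost disappears after standardization if different groups are not too collinear, and it disappears for a different estimator if the RE cone is wide.

Some questions remain. Theorem \ref{thm:hard} rests on Hypothesis \ref{hyp} and covers only the stated range. We do not know whether the factor $\theta^{-4}$ in front of $\Delta_1$ is necessary for all polynomial-time estimators, or whether the factor $q$ in the cone width of Theorem \ref{thm:wide} is needed. We have also assumed Gaussian noise of known level.

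\appendix
\section{Technical proofs}

\subsection{Auxiliary lemmas}
The first three lemmas are variants of arguments in \cite{blt}.

\begin{lemma}\label{lem:order}
Let $V_1,\dots,V_r$ be arbitrarily dependent, with $\E e^{V_i^2/4}\le2$. With probability at least $1-\delta$, for all $k\le r$,
\[
(V_k^*)^2\le\frac1k\sum_{i\le k}(V_i^*)^2\le4\log\frac{2r}{k\delta}.
\]
\end{lemma}
\begin{proof}
By Markov's inequality, $\sum_ie^{V_i^2/4}\le2r/\delta$ with probability at least $1-\delta$. Apply Jensen's inequality to the $k$ largest terms.
\end{proof}

\begin{lemma}\label{lem:boost}
Let $g$ be a standard Gaussian vector, $H$ a matrix and $Q$ a norm. Suppose that, with probability at least $1/2$, $g^THu\le Q(u)$ for all $u$. Then there is $Z\ge0$ with $\PP(Z>t)\le e^{-t^2/2}$ such that $g^THu\le Q(u)+Z\|Hu\|_2$ for all $u$.
\end{lemma}
\begin{proof}
Put $Z=\sup\{g^THu-Q(u):\|Hu\|_2\le1\}$. This is a nonnegative $1$-Lipschitz function of $g$, and $0$ is a median. The tail bound is Gaussian concentration about the median. The inequality follows by homogeneity.
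\end{proof}

\begin{lemma}\label{lem:dec}
Split vectors into blocks, let $Q_i$ be a seminorm on block $i$, and put $Q(u)=|z|_w$ with $z_i=Q_i(u_i)$. If $\beta$ has at most $k$ nonzero blocks, then
\[
Q(\beta)-Q(\beta+u)\le2\sum_{i\le k}w_iz_i^*-Q(u).
\]
\end{lemma}
\begin{proof}
Choose $k$ blocks that include the nonzero ones. Assign them the weights $w_1,\dots,w_k$ in decreasing order of $Q_i(\beta_i)$. Assign the remaining weights to the other blocks in decreasing order of $z_i$. This assignment attains $Q(\beta)$ and gives a lower bound for $Q(\beta+u)$. The $i$-th largest $z$ among the other blocks is at least $z^*_{k+i}$. By the triangle inequality, the difference is at most $\sum_{i\le k}w_iz_i^*-\sum_{i>k}w_iz_i^*$.
\end{proof}

We also use the following \emph{shelling} of a vector $x$. Cut it into consecutive pieces of $r$ entries, in decreasing order of magnitude. Each piece after the first has Euclidean norm at most $r^{-1/2}$ times the $\ell_1$ norm of the preceding piece. Hence the Euclidean norms of the pieces sum to at most $\|x\|_2+\|x\|_1/\sqrt r$.

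Finally, let $H$ be the size of the intersection of two independent uniform $r$-subsets of a set of size $r'$. Comparison with the binomial law \cite[Theorem 4]{hoeffding} gives
\begin{equation}\label{eq:hyper}
\E e^{tH}\le\exp\{r^2(e^t-1)/r'\},\qquad t\ge0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:noise}}
Let $g=\xi/\sigma$ and fix $j$. The entries of $X_j^Tg/\sqrt n$ are centered Gaussian with variance at most $1$, so Lemma \ref{lem:order} applies to them. With probability at least $1/2$, the rearrangement inequality gives $g^TX_ju_j/\sqrt n\le2|u_j|_\omega$ for all $u_j$. By Lemma \ref{lem:boost},
\[
g^TX_ju_j/\sqrt n\le2|u_j|_\omega+Z_jf_j(u)\quad\text{for all }u,
\]
where
\[
\E e^{Z_j^2/4}\le1+\int_0^\infty\tfrac t2e^{t^2/4}e^{-t^2/2}\,dt=2 .
\]
Now apply Lemma \ref{lem:order} to $Z_1,\dots,Z_m$. With probability at least $1/2$, $\sum_jZ_jf_j(u)\le2F(u)$ for all $u$, and hence $g^TXu/\sqrt n\le2N(u)$ for all $u$. A second application of Lemma \ref{lem:boost} finishes the proof. \qed

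\subsection{Proof of Lemma \ref{lem:compare}}
Put $a=\log(2ed/s_0)$, $r=\vt/\sqrt{s_0}\le1$ and $B_j=\|u_j\|_1+\sqrt{s_0}\|u_j\|_2$. Cauchy--Schwarz on the first $s_0$ weights gives
\[
|u_j|_\omega\le\sqrt{s_0\log(4ed/s_0)}\,\|u_j\|_2+\omega_{s_0}\|u_j\|_1\le\sqrt{2a}\,B_j .
\]
Shelling with pieces of size $s_0$ gives $f_j(u)\le rB_j$. So $N(u)\le\sum_jw_{\pi(j)}B_j$ for some permutation $\pi$, where $w_j=\sqrt{2a}+r\nu_j$. By rearrangement,
\[
N(u)\le\sqrt{s_0}\,\big|(\|u_j\|_2)_j\big|_w+\sum_{i\le p}w_{\lceil i/d\rceil}u_i^* .
\]
Since $\lambda_j^2\ge a+2r^2\nu_j^2$, we have $w_j\le3\lambda_j$. For $i\le p$ put $j=\lceil i/s_0\rceil\wedge m$. Then $j\le\lceil d/s_0\rceil\lceil i/d\rceil$, so $\nu_{\lceil i/d\rceil}^2\le\nu_j^2+a$. Using $r\le1$,
\[
w_{\lceil i/d\rceil}\le(\sqrt2+1)\sqrt a+r\nu_j\le3\lambda_j=3\tilde\lambda_i . \qquad\qed
\]

\subsection{Proof of Theorems \ref{thm:sgl} and \ref{thm:std}}

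\begin{lemma}\label{lem:master}
Assume Condition \ref{c:col}. Let $K>2$ and $D>0$, and let $M\ge0$ be a function such that, for all $u$,
\begin{itemize}
\item[(a)] $N(u)\le3R(u)+5M(u)$;
\item[(b)] $R(\beta^*)-R(\beta^*+u)\le2M(u)-R(u)$;
\item[(c)] $M(u)\le D\|Xu\|_n$ if $R(u)\le KM(u)$.
\end{itemize}
Let $A\ge10\vee\frac{6K+11}{K-2}$, $\tau=\sigma/\sqrt n$ and $u=\hat\beta-\beta^*$. Then $\|Xu\|_n\le\tau(3AD+Z)$. Moreover, either $R(u)\le KM(u)$ or $M(u)\le\tau Z^2/4$.
\end{lemma}
\begin{proof}
The optimality condition for \eqref{eq:est} gives
$\|Xu\|_n^2\le\xi^TXu/n+A\tau\{R(\beta^*)-R(\hat\beta)\}$.
By Theorem \ref{thm:noise}, (a) and (b),
\[
\|Xu\|_n^2\le\tau\big\{(2A+10)M(u)-(A-6)R(u)+Z\|Xu\|_n\big\}.
\]
If $R(u)\le KM(u)$, use (c) and $2A+10\le3A$. Otherwise use $K(A-6)-(2A+10)\ge1$ to get $\|Xu\|_n^2+\tau M(u)\le\tau Z\|Xu\|_n$. This implies $\|Xu\|_n\le\tau Z$ and $M(u)\le\tau Z^2/4$.
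\end{proof}

\emph{Theorem \ref{thm:sgl}.} Take $K=1+c_0/2$. Put $M(u)=2\lambda_s\sqrt{ss_0}\|u\|_2$ for the Lasso and $M(u)=2\Lambda\|u\|_2$ for Slope. Property (a) follows from Lemma \ref{lem:compare} and \eqref{eq:Lambda}. Property (b) follows from Lemma \ref{lem:dec}, applied to the entries with $k=ss_0$ and to the groups with $k=s$, and Cauchy--Schwarz. The set $\{R\le KM\}$ is the cone of Condition \ref{c:ss} or \ref{c:ws}, so (c) holds with $D=2\sqrt{10\Delta_\vt}/\theta$. Since $M(u)\ge2\sqrt{\Delta_\vt}\|u\|_2$, Lemma \ref{lem:master} gives the prediction bound and
\[
\|u\|_2\le\tau\max\Big\{\frac{3AD+Z}{\theta},\ \frac{Z^2}{8\sqrt{\Delta_\vt}}\Big\}.
\]
Finally, $Z/\theta\le\sqrt{\Delta_\vt}/\theta^2+Z^2/\sqrt{\Delta_\vt}$, and $Z^2\le2\log(1/\delta)$ with probability at least $1-\delta$.

\emph{Theorem \ref{thm:std}.} Take $K=3$ and $M=M_\gamma$. Property (a) is immediate. Let $k_j$ be the number of nonzero entries of $\beta^*_j$. The function $x\log(4ed/x)$ is concave and increasing on $[0,d]$, so
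\[
\sum_j\sum_{i\le k_j}\omega_i^2\le\sum_{j:k_j>0}k_j\log\frac{4ed}{k_j}\le ss_0\log\frac{4ed}{s_0}\le2\Lambda_\circ^2 .
\]
Lemma \ref{lem:dec} in each group and Cauchy--Schwarz give
\[
\sum_j\big(|\beta_j^*|_\omega-|\beta_j^*+u_j|_\omega\big)\le4\Lambda_\circ\|u\|_2-\sum_j|u_j|_\omega .
\]
The same lemma bounds the corresponding differences for $F$ and $\|\cdot\|_\circ$ by $2F_s(u)-F(u)$ and $4\Lambda_\circ\|u\|_2-\|u\|_\circ$. This proves (b). Condition \ref{c:std} gives (c) with $D=2(1+\gamma)\Lambda_\circ/\theta+\sqrt\Delta/\kappa$. Conclude as before on the event $Z\le\sqrt\Delta$, using $M(u)\ge2\sqrt\Delta\|u\|_2$. \qed

\subsection{Proof of Proposition \ref{prop:std}}
(i) Here Condition \ref{c:col} holds, and Lemma \ref{lem:compare} gives $F_s\le N\le3\|\cdot\|_\circ$. On the cone,
\[
F_s(u)+12\|u\|_\circ\le78\Lambda_\circ\|u\|_2+3F_s(u),
\]
so $\|u\|_\circ\le13\Lambda_\circ\|u\|_2$. Condition \ref{c:ws} therefore applies. Also $F_s(u)\le39\Lambda_\circ\|u\|_2\le124\sqrt\Delta\|Xu\|_n/\theta$.

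(ii) By Cauchy--Schwarz, $F_s(u)^2\le s\log(4em/s)\sum_jf_j(u)^2\le4\Delta\|Xu\|_n^2/\kappa^2$. \qed

\subsection{Proof of Theorem \ref{thm:wide}}
\emph{Size.} We have $l\le2s_0/q$ and $\lceil d/q\rceil/l\le2d/s_0$. A ball of radius $2\sqrt l$ in $\R^l$ contains at most $C^l$ integer points. Hence
\[
k\le|\mathcal V|\le mq(Cd/s_0)^l .
\]
As $l\log(ed/s_0)\le2\log(ep)$, this is polynomial in $p$. Moreover $kl\le2ss_0$, and the definition of $q$ gives $k\log(m/s)\le\Delta_2+\Delta_1$. Thus $k\log(2|\mathcal V|/k)\le C\Delta$.

\emph{Feasibility of \eqref{eq:contrast}.} Since $B\le\sqrt{s_0}\,b$, distinguishing whether $u$ lies in the cone of Condition \ref{c:ss} gives, for $v\in\mathcal V$ and all $u$,
\[
\langle v,u\rangle\le\|u\|_2\le\frac{\|Xu\|_n}{\theta}+\frac{b(u)}{80k}.
\]
The right side is the support function of the compact convex set
$\{X^Tw/n+r:\|w\|_n\le1/\theta,\ b^*(r)\le1/(80k)\}$. So $v$ belongs to that set.

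\emph{Error.} By Lemma \ref{lem:order}, $\beta^*$ is feasible for \eqref{eq:wide} with probability at least $1-\delta$. Work on this event and put $u=\hat\beta-\beta^*$. The vector $\beta^*$ meets at most $k$ cells and has at most $kl$ nonzero entries. Since $b(\hat\beta)\le b(\beta^*)$, Lemma \ref{lem:dec} gives $b(u)\le4\sqrt k\|u\|_2$.

Shell $u$ inside each cell into pieces of size $l$. Let $a_1\ge a_2\ge\cdots$ be the Euclidean norms of all the pieces, and put $H^2=\sum_{i\le k}a_i^2$. Then $\sum_ia_i\le b(u)$, so
\[
\|u\|_2^2\le H^2+a_kb(u)\le H^2+4H\|u\|_2 .
\]
It follows that $\|u\|_2\le5H$.

Normalize a nonzero piece of norm $a_i$, and round its entries toward zero to $\mathbb Z/(2\sqrt l)$. This gives $v\in\mathcal V$, supported on that piece, with $\langle v,u\rangle\ge a_i/2$. Different pieces give different vectors $v$. By \eqref{eq:contrast}, $\langle v,u\rangle\le|w_v^TXu|/n+b(u)/(80k)$. Both $\hat\beta$ and $\beta^*$ are feasible, so
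\[
\frac H2\le2t+\frac{b(u)}{80\sqrt k}\le2t+\frac H4 .
\]
Therefore $\|u\|_2\le40t$. The last inequality of the theorem holds because $sq\le ss_0\le\Delta$. \qed

\subsection{Proof of Proposition \ref{prop:minimax}}
(i) We use \cite[Theorem 7.1]{blt}. For a design with $r\ge2$ columns of $\|\cdot\|_n$-norm at most $L$, and $1\le k\le r/2$, it states that every estimator has squared error at least $c\sigma^2k\log(er/k)/(nL^2)$, with probability at least $c$, at some $k$-sparse vector. The bound extends to $k\le r$ by monotonicity in $k$, and to $r=1$ by a two-point argument. Apply it first to one column from each group, with $(r,k)=(m,s)$. Then apply it to the first $s$ groups, with $(r,k)=(sd,ss_0)$. Both submodels lie in $\DS(s,s_0)$, and $\Delta_1\vee\Delta_2\ge\Delta/2$.

(ii) There are at most $\binom ms\binom{sd}{ss_0}\le e^\Delta$ maximal supports $S$. Let $P_S$ be the projection onto the span of the columns in $S\cup\mathrm{supp}(\beta^*)$. Its rank is at most $2\Delta$. The error $u$ satisfies $\|Xu\|_2\le2\max_S\|P_S\xi\|_2$. By Gaussian concentration and a union bound, this is at most $C\sigma\sqrt\Delta$ with probability at least $1-e^{-\Delta}$. Finally, $B(u)\le2\sqrt{2ss_0}\|u\|_2$, so Condition \ref{c:ss} applies. \qed

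\subsection{Proof of Theorem \ref{thm:convex}}
Let $\Sigma=X^TX/n$ and $\phi=X^T\xi/n$, and let $\mathcal G$ be the group of symmetries defining $\mathcal H$. In each case we construct $\Sigma$, a unit vector $v\in\DS(s,s_0)$, and a finite subset $\mathcal W$ of the convex hull of the orbit $\mathcal Gv$, such that
\begin{equation}\label{eq:three}
\|\Sigma v\|_2\le2\theta^2,\qquad\max_{w\in\mathcal W}\|\Sigma w\|_2\le\theta^2,\qquad
\E\max_{w\in\mathcal W}\langle\phi,w\rangle\ge4\rho,
\end{equation}
with $\rho=c\sigma\sqrt{D/n}$. Since $n\ge p$, every positive definite $\Sigma$ is the Gram matrix of some design.

\emph{Step 1: \eqref{eq:three} suffices.} Take $\beta^*=Tv$ with $T>0$, and put $u=\hat\beta-\beta^*$ and $z=\phi-\Sigma u$. Then $2z\in\partial h(\hat\beta)$. For $\pi\in\mathcal G$ we have $h(\pi\hat\beta)=h(\hat\beta)$, hence $\langle z,\pi\hat\beta-\hat\beta\rangle\le0$. This gives $\langle z,\pi v-v\rangle\le2\|z\|_2\|u\|_2/T$. Averaging over $\pi$,
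\begin{equation}\label{eq:Y}
Y:=\max_{w\in\mathcal W}\langle\phi,w-v\rangle\le\Big(3\theta^2+\frac{2\|z\|_2}{T}\Big)\|u\|_2 .
\end{equation}
Each $\langle\phi,w-v\rangle$ is centered Gaussian with variance at most $6\theta^2\sigma^2/n\le3\sigma^2/n$. So $Y\ge2\rho$ with probability at least $1-e^{-cD}$. Choose $T$ so large that
\[
2\big\{\|\phi\|_2+\|\Sigma\|_{op}\,\rho/(4\theta^2)\big\}\le T\theta^2
\]
with probability at least $1-e^{-cD}$. Neither event involves $h$. On their intersection, $\|u\|_2\le\rho/(4\theta^2)$ and \eqref{eq:Y} would give $2\rho\le\rho$. Hence $\|u\|_2>\rho/(4\theta^2)$.

\emph{Step 2: the constructions.} Let $\iota\in\R^d$ have its first $s_0$ entries equal to $s_0^{-1/2}$ and the others zero. Put
\[
\Gamma=\tfrac12(I_d+\vt^2\iota\iota^T),\qquad L^2=\tfrac12(1+\vt^2),\qquad k=\lceil L^4/\theta^4\rceil .
\]
The diagonal entries of $\Gamma$ are at most $1$, and its spectrum lies in $[1/2,\vt^2]$. Our assumption implies $m/s\ge16k^2$. Let $\mathbf 1\in\R^m$ be the indicator of the first $s$ groups, and call the other groups inactive. We use $\E\max_{i\le r}|g_i|\ge c\sqrt{\log(2r)}$ for independent standard Gaussians.

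(a) Take $v=s^{-1/2}\mathbf 1\otimes\iota$ and
\[
\Sigma=I_m\otimes\Gamma-\frac{L^2-\theta^2}{s-1}\big(\mathbf 1\mathbf 1^T-\mathrm{diag}(\mathbf 1)\big)\otimes\iota\iota^T .
\]
All diagonal blocks equal $\Gamma$, we have $\Sigma v=\theta^2v$, and the other eigenvalues are at least $1/2$. Form $ks$ disjoint batches of $r=\lfloor(m-s)/(ks)\rfloor\ge\sqrt{m/s}$ inactive groups. Let $\mathcal W$ consist of the vectors equal to $\pm\iota/(k\sqrt s)$ on one group of each batch and zero elsewhere. Each is an average of $k$ elements of $\mathcal Gv$, and $\|\Sigma w\|_2=L^2/\sqrt k\le\theta^2$. Over the inactive groups, the variables $\langle\phi_j,\iota\rangle$ are independent $N(0,L^2\sigma^2/n)$. The expectation in \eqref{eq:three} is thus at least $cL\sigma\sqrt{s\log(2r)/n}\ge c'\sigma\sqrt{\vt^2\Delta_2/n}$.

(b) Keep $v$ and take $\Sigma=I-(1-\theta^2)vv^T$. Fix $ks$ inactive groups, and form in each of them $s_0$ disjoint batches of $\lfloor d/s_0\rfloor$ coordinates. Let $\mathcal W$ consist of the vectors with one entry $\pm1/(k\sqrt{ss_0})$ in each batch and zeros elsewhere. Each is an average of $k$ elements of $\mathcal Gv$, and $\|\Sigma w\|_2=k^{-1/2}\le\theta^2$. The expectation is at least $c\sigma\sqrt{\Delta_1/n}$.

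(c) Take $\Sigma=I_m\otimes\Gamma$ and $v=s^{-1/2}\mathbf 1\otimes\iota'$, where $\iota'$ is $\iota$ with alternating signs. Since $|\langle\iota,\iota'\rangle|\le1/s_0$, we have $\|\Sigma v\|_2\le1=2\theta^2$. The set $\mathcal W$ from (a) lies in the convex hull of the orbit of $v$ under the larger symmetry group, and the same calculation applies. \qed

\subsection{Proof of Proposition \ref{prop:lowdeg}}
Bandeira, Kunisky and Wein \cite{bkw} show that, in the spiked Wishart model, the squared norm of the projection onto degree at most $D$ is
\[
\E\sum_{i\le D/2}\binom{n/2+i-1}{i}\big((1-\eta)\langle v,v'\rangle\big)^{2i},
\]
where $v,v'$ are independent spikes. Here $\langle v,v'\rangle=H/s$ with $H=|J\cap J'|$. For $2i\le s^\epsilon$, the binomial coefficient is at most $s^{(2-\epsilon)i}/i!$, and $(2i)!/i!\le s^{\epsilon i}$. So the $i$-th term is at most $H^{2i}/(2i)!$, and the sum is at most $e^H$. By \eqref{eq:hyper}, $\E e^H\le e^{2/s}$. \qed

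\subsection{Proof of Theorem \ref{thm:hard}}
Suppose such an estimator exists. We may assume $n=n_0$. Indeed, a design with $n_0$ rows can be multiplied by $\sqrt{n/n_0}$ and padded with zero rows, and the response padded with fresh noise. This preserves the class and multiplies $\beta^*$ by $\sqrt{n_0/n}$. Put
\[
L=\frac\vt4,\qquad\eta=\frac{4\theta^2}{L^2},\qquad\mu^2=\frac{\log m}{16n},\qquad\rho=\mu\sqrt s,\qquad\eta'=\eta+\rho^2 .
\]
The assumptions give $1/s\le\eta<1/2$ and $\rho^2\le\eta$. Take $2n\le s^{2-\epsilon/2}$ observations of the negative spike problem, arranged as two $n\times s^3$ matrices $W$ and $W'$.

\emph{Step 1: the test.} Append independent standard Gaussian columns to $W$ until it has $m$ columns, and permute the columns at random. Call the result $\tilde W$, and let $\mathcal I\subset[m]$ be the positions of the original columns. Draw $y\sim N(0,I_n)$ and independent standard Gaussian $n\times d$ matrices $E_j$. With $\iota$ as in the proof of Theorem \ref{thm:convex}, set
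\[
U=\tilde W+\mu\,y\mathbf 1_{\mathcal I}^T,\qquad X_j=L\,U_j\iota^T+\tfrac14E_j(I_d-\iota\iota^T),
\]
where $U_j$ is the $j$-th column of $U$. Run the estimator on $(X,y)$ with $\sigma^2=\eta/\eta'$, stopping it at its time bound. Form $\hat v=(\langle\hat\beta_j,\iota\rangle)_{j\in\mathcal I}$, with coordinates in the original order. Reject if $\hat v\ne0$ and $\|W'\hat v\|_n^2\le\frac34\|\hat v\|_2^2$. Under the null, $W'$ is standard Gaussian and independent of $\hat v$, so the size tends to $0$.

\emph{Step 2: an ideal law.} Under the alternative, regard $J$ and $v$ as indexed by $[m]$ through the permutation. The ideal law replaces $\mathbf 1_{\mathcal I}$ by $\mathbf 1_J$ in the definition of $U$. The triple $(y,J,U_J)$ has the same distribution under both laws. Given this triple, the other columns are standard Gaussian under the ideal law. Under the actual law, a uniformly random subset of $s^3-s$ of them is shifted by $\mu y$.

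Let $H$ be the overlap of two independent such subsets. The conditional $\chi^2$ divergence is $\E\exp(\mu^2\|y\|_2^2H)-1$. On the event $\|y\|_2^2\le2n$, \eqref{eq:hyper} bounds it by
\[
\exp\Big(\frac{s^6m^{1/8}}{m-s}\Big)-1=o(1),
\]
because $s^6\le m^{6/7}$. So the two laws of $(X,y,J)$ are $o(1)$ apart in total variation.

\emph{Step 3: the ideal law is a regression model.} Given $J$, the rows of $(U,y)$ are independent and jointly Gaussian. A row of $U$ has covariance $I-(1-\eta')vv^T$, and its covariance with the response is $\rho v$. Hence $y=(\rho/\eta')Uv+\xi$, where $\xi\sim N(0,\sigma^2I_n)$ is independent of $X$. Thus $y=X\beta^*+\xi$ with
\[
\beta^*=\frac{\rho}{L\eta'}\,v\otimes\iota\in\DS(s,s_0),\qquad
\|\beta^*\|_2^2\ge\frac{\rho^2}{4L^2\eta^2}=2^{-14}\frac{\vt^2s\log m}{n\theta^4}.
\]
The rows of $X$ have covariance
\[
L^2\big(I-(1-\eta')vv^T\big)\otimes\iota\iota^T+\tfrac1{16}I_m\otimes(I_d-\iota\iota^T).
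\]
Its diagonal entries are at most $1/8$, its diagonal blocks have norm at most $\vt^2/16$, and its smallest eigenvalue is at least $4\theta^2$. By Theorem \ref{thm:random}(ii), $X\in\mathcal X(\theta,\vt,c_0)$ with probability $1-o(1)$.

\emph{Step 4: power.} We have $\sigma\le1$ and $\Delta_2\le s\log m$. The assumed guarantee therefore gives $\|\hat\beta-\beta^*\|_2\le\|\beta^*\|_2/2$ with probability at least $2/3-o(1)$. By Step 2, the same holds under the actual law. On this event $\hat v\ne0$ and $\langle\hat v,v\rangle^2\ge\frac34\|\hat v\|_2^2$. Given $\hat v$ and $v$, the entries of $W'\hat v/\|\hat v\|_2$ are then independent centered Gaussians with variance at most $1-\frac34(1-\eta)\le\frac58$. So the power is at least $2/3-o(1)$, contradicting Hypothesis \ref{hyp}. \qed

\subsection{Proof of Theorem \ref{thm:random}}
We use the matrix deviation inequality \cite{liaw}. Let $\mathbf Z$ have $n$ independent rows distributed as $\zeta$, and let $T$ be a symmetric subset of the unit ball with Gaussian width $w(T)$. With probability at least $1-e^{-t^2}$,
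\[
\sup_{z\in T}\big|\|\mathbf Zz\|_2-\sqrt n\|z\|_2\big|\le C\alpha^2(w(T)+t).
\]
Write $\|u\|_\Sigma=\|\Sigma^{1/2}u\|_2$. Let $f_j^\Sigma$, $F^\Sigma$, $F_s^\Sigma$ and $N^\Sigma$ be defined from the $p$-row design $\sqrt p\,\Sigma^{1/2}$. Take
\[
T=\{\Sigma^{1/2}u:\|u\|_\Sigma+N^\Sigma(u)/t\le1\},\qquad t=c\sqrt n .
\]
Theorem \ref{thm:noise} for that design gives $w(T)\le2t+2$. By homogeneity, with probability at least $1-e^{-c^2n}$,
\begin{equation}\label{eq:dev}
\big|\|Xu\|_n-\|u\|_\Sigma\big|\le\tfrac14\|u\|_\Sigma+C_1N^\Sigma(u)/\sqrt n\qquad\text{for all }u .
\end{equation}
Since $\nu_1^2\le2\Delta$, we may assume $\varepsilon:=C_1\nu_1/\sqrt n\le1/24$. Applied to vectors supported on one group, \eqref{eq:dev} gives
\begin{equation}\label{eq:devgroup}
|f_j(u)-f_j^\Sigma(u)|\le\tfrac38f_j^\Sigma(u)+C_1|u_j|_\omega/\sqrt n .
\end{equation}
A unit vector with at most $s_0$ nonzero entries has $|u_j|_\omega\le\sqrt{3\Delta}$. So \eqref{eq:devgroup} yields Condition \ref{c:col}, and in case (ii) also $\vt(X)\le\vt$.

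(ii) On either cone, Lemma \ref{lem:compare} and \eqref{eq:Lambda} give
\[
N^\Sigma(u)\le3(4+c_0)\Lambda\|u\|_2\le C(2+c_0)\sqrt{\Delta_\vt}\,\|u\|_\Sigma/\theta .
\]
Then \eqref{eq:dev} gives $\|Xu\|_n\ge\frac12\|u\|_\Sigma\ge\theta\|u\|_2$.

(i) Summing \eqref{eq:devgroup} against the sorted weights gives
\[
N\ge\tfrac58N^\Sigma,\qquad F_s\le\tfrac{11}8F_s^\Sigma+\varepsilon N^\Sigma .
\]
As in Proposition \ref{prop:std}(ii), $F_s^\Sigma(u)\le2\sqrt\Delta\|u\|_\Sigma/\kappa$. On the cone $R_\gamma\le3M_\gamma$ we obtain
\[
\tfrac12N^\Sigma(u)\le6(1+\gamma)\Lambda_\circ\|u\|_2+\tfrac{33}8F_s^\Sigma(u)\le C\sqrt\Delta\,(\theta^{-1}+\kappa^{-1})\|u\|_\Sigma .
\]
By the assumption on $n$, $C_1N^\Sigma(u)/\sqrt n\le\frac14\|u\|_\Sigma$. Hence $\|Xu\|_n\ge\frac12\|u\|_\Sigma\ge\theta\|u\|_2$. Finally,
\[
F_s(u)\le\tfrac{11}8F_s^\Sigma(u)+\tfrac14\nu_1\|u\|_\Sigma\le C\sqrt\Delta\,\|Xu\|_n/\kappa . \qquad\qed
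\]

\begin{thebibliography}{99}\small
\bibitem{bkw} A. S. Bandeira, D. Kunisky and A. S. Wein. Computational hardness of certifying bounds on constrained PCA problems. arXiv:1902.07324, 2019.
\bibitem{bellec} P. C. Bellec. The noise barrier and the large signal bias of the Lasso and other convex estimators. arXiv:1804.01230, 2018.
\bibitem{blt} P. C. Bellec, G. Lecu\'e and A. B. Tsybakov. Slope meets Lasso: improved oracle bounds and optimality. \emph{Ann. Statist.} 46(6B), 2018.
\bibitem{bogdan} M. Bogdan, E. van den Berg, C. Sabatti, W. Su and E. J. Cand\`es. SLOPE: adaptive variable selection via convex optimization. \emph{Ann. Appl. Stat.} 9(3), 2015.
\bibitem{brzyski} D. Brzyski, A. Gossmann, W. Su and M. Bogdan. Group SLOPE: adaptive selection of groups of predictors. \emph{J. Amer. Statist. Assoc.} 114(525), 2019.
\bibitem{buhai} R.-D. Buhai, J. Ding and S. Tiegel. Computational-statistical gaps for improper learning in sparse linear regression. arXiv:2402.14103, 2024.
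\bibitem{cai} T. T. Cai, A. R. Zhang and Y. Zhou. Sparse group Lasso: optimal sample complexity, convergence rate, and statistical inference. \emph{IEEE Trans. Inform. Theory} 68(9), 2022.
\bibitem{feser} F. Feser and M. Evangelou. Sparse-group SLOPE: adaptive bi-level selection with FDR-control. arXiv:2305.09467, 2023.
\bibitem{hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58(301), 1963.
\bibitem{jknp} A. Juditsky, F. K{\i}l{\i}n\c{c} Karzan, A. Nemirovski and B. Polyak. Accuracy guaranties for $\ell_1$ recovery of block-sparse signals. \emph{Ann. Statist.} 40(6), 2012.
\bibitem{jn} A. Juditsky and A. Nemirovski. Accuracy guarantees for $\ell_1$-recovery. \emph{IEEE Trans. Inform. Theory} 57(12), 2011.
\bibitem{kelner} J. Kelner, F. Koehler, R. Meka and D. Rohatgi. Lasso with latents: efficient estimation, covariate rescaling, and computational-statistical gaps. arXiv:2402.15409, 2024.
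\bibitem{lzy} Z. Li, Y. Zhang and J. Yin. Sharp minimax optimality of LASSO and SLOPE under double sparsity assumption. arXiv:2308.09548, 2023.
\bibitem{liaw} C. Liaw, A. Mehrabian, Y. Plan and R. Vershynin. A simple tool for bounding the deviation of random matrices on geometric sets. In \emph{Geometric Aspects of Functional Analysis}, Springer, 2017.
\bibitem{lounici} K. Lounici, M. Pontil, S. van de Geer and A. B. Tsybakov. Oracle inequalities and optimal inference under group sparsity. \emph{Ann. Statist.} 39(4), 2011.
\bibitem{pathak} R. Pathak and C. Ma. On the design-dependent suboptimality of the Lasso. arXiv:2402.00382, 2024.
\bibitem{simon13} N. Simon, J. Friedman, T. Hastie and R. Tibshirani. A sparse-group Lasso. \emph{J. Comput. Graph. Statist.} 22(2), 2013.
\bibitem{simon12} N. Simon and R. Tibshirani. Standardization and the group Lasso penalty. \emph{Statist. Sinica} 22(3), 2012.
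\bibitem{zlly} Y. Zhang, Z. Li, S. Liu and J. Yin. A minimax optimal approach to high-dimensional double sparse linear regression. arXiv:2305.04182, 2023.
\bibitem{zwj} Y. Zhang, M. J. Wainwright and M. I. Jordan. Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. arXiv:1402.1918, 2014.
\end{thebibliography}
\end{document}
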